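# A short proof of the $A_1$–$A_\infty$ estimates for sparsely dominated operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the weak type, strong type and dual weak type $A_1$–$A_\infty$ estimates of Frey and Nieraeth, for all exponents and with equal or better constants. The weak type theorem follows by applying one level-set inequality twice and integrating the minimum of the two bounds.

## 1. The theorem

Let $\mu$ be a doubling measure on $\mathbf R^n$. All integrals are with respect to $\mu$, and $\inf$ means essential infimum. Write $|E|=\mu(E)$, $w(E)=\int_Ew$ and $\langle f\rangle_{r,Q}=(|Q|^{-1}\int_Q|f|^r)^{1/r}$. A *cube* is a member of one of the usual $N=3^n$ shifted dyadic grids. A family of cubes is *$\eta$-sparse* if, within each grid, its members contain pairwise disjoint sets $E_Q\subseteq Q$ with $|E_Q|\ge\eta|Q|$.

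Let $1\le r<s\le\infty$; these are the exponents $p_0,q_0$ of [FN]. Fix a space of test functions that is dense in $L^p(w)$ for all $1\le p<\infty$ and $w\in A_\infty$. A (sub)linear operator $T$ belongs to $S(r,s)$ if there are $c_T,\eta>0$ such that, for all test functions $f,g$, some $\eta$-sparse family $\mathcal S$ satisfies
$$|\langle Tf,g\rangle|\le c_T\Lambda_{\mathcal S}(f,g),\qquad \Lambda_{\mathcal S}(f,g):=\sum_{Q\in\mathcal S}\langle f\rangle_{r,Q}\langle g\rangle_{s',Q}|Q|.$$

The $A_1$, reverse Hölder and $A_\infty$ constants of a weight $w>0$ are those of [FN]:
$$[w]_1=\sup_Q\frac{\langle w\rangle_{1,Q}}{\inf_Qw},\qquad [w]_{RH_\sigma}=\sup_Q\frac{\langle w\rangle_{\sigma,Q}}{\langle w\rangle_{1,Q}},\qquad [w]_\infty=\sup_B\frac1{w(B)}\int_BM(w1_B).$$
Here $B$ runs over balls and $M$ is the uncentred maximal operator over balls. One has $1\le[w]_\infty\lesssim[w]_1$ and, directly from the definitions,
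$$[w^\sigma]_1^{1/\sigma}\le[w]_1[w]_{RH_\sigma}.\tag{1}$$

**Theorem.** *Let $T\in S(r,s)$.*

**(a)** *If $w\in A_1\cap RH_{(s/r)'}$ and $v=w^{(s/r)'}$, then*
$$\|T\|_{L^r(w)\to L^{r,\infty}(w)}\lesssim\begin{cases}[w]_1\log(e+[w]_\infty),& r=1,\ s=\infty,\\[2pt] [w]_1^{1/r}[w]_\infty^{1/r'},& r>1,\ s=\infty,\\[2pt] [v]_1^{1/r-1/s}[v]_\infty,& s<\infty.\end{cases}$$

**(b)** *If $r<p<s$, $w\in A_1\cap RH_{(s/p)'}$ and $v=w^{(s/p)'}$, then*
$$\|T\|_{L^p(w)\to L^p(w)}\lesssim\big[(p/r)'\big]^{1/r}\big[(p'/s')'\big]^{1/s'}\,[v]_1^{1/p-1/s}[v]_\infty^{1/p'}.$$

**(c)** *If $T$ is linear and $w\in A_1$, then*
$$\big\|w^{-1/s'}T^*g\big\|_{L^{s',\infty}(w)}\lesssim\Big([w]_\infty\log\Big(e+\frac{[w]_1}{[w]_\infty}\Big)\Big)^{1/s'}\|g\|_{s'}.$$

*The implied constants depend only on $c_T,\eta,n$ and the doubling constant, and in* (a) *and* (c) *also on $r,s$.*

In view of (1), parts (a), (b) and (c) contain Theorems 1.4, 1.3 and 1.5 of [FN], respectively. The extension to spaces of homogeneous type is covered in Section 6. We do not treat the separate optimality result of [FN].

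### Previous results and proofs

For Calderón–Zygmund operators, the first bound in (a) is due to Lerner, Ombrosi and Pérez [LOP] and, in mixed form, to Hytönen and Pérez [HP]. The logarithm is necessary [LNO].

Frey and Nieraeth [FN] treat all $r,s$. They first prove a two-weight $L^p$ inequality through a chain of weighted maximal estimates. They then use a Calderón–Zygmund decomposition on Whitney cubes and the sharp reverse Hölder inequality, and optimize in $p$.

The simplest proof I know of the first bound in (a) is that of Nieraeth and Stockdale [NS, §3], which builds on [LS, DLR]. It avoids both the Calderón–Zygmund decomposition and the reverse Hölder inequality. After removing an exceptional set, it uses:

1. a reduction to a sparser family;
2. a layer-cake expansion of $w(E\cap Q)/w(Q)$, with localization to maximal cubes;
3. a sorting of the cubes by the dyadic size of $\langle f\rangle_{1,Q}$;
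4. a lemma giving, in each class, disjoint sets that carry half the mass of $f$;
5. three applications of Hölder's inequality with an auxiliary exponent, which is then optimized.

For $s<\infty$, [NS] estimates a different quantity, $\|v^{-1/s}Tf\|_{L^{r,\infty}(v)}$.

The second bound in (a) is due to Gonçalves and Lorist [GL, Theorem B], who removed a factor $\log(e+[w]_\infty)^{2/r}$ from [FN]. They describe their proof as following the line of [LS, DLR], with an additional weighted counting estimate. For Calderón–Zygmund operators, Osękowski proved the dual estimate with constant $[w]_1$, as reported in [R].

### What is new

The main contribution is the proof of (a). It needs none of steps 1, 3, 4 and 5, no decomposition of $f$, and no weighted strong type estimate. Lemma 1 below controls the sum over a whole superlevel set $\{Q:\langle f\rangle_{r,Q}>a\}$ at once, with no $A_\infty$ loss. All cases of (a) then come from the single integral (8).

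The proofs also improve three constants of [FN]:

- In (a) with $1<r<s<\infty$, the factor $[v]_\infty^{1+1/r}$ becomes $[v]_\infty$. I have not found this bound in the literature.
- In (b), the factor $[(r'/p')']^{1/r}$ questioned in [FN, Remark 3.2] disappears.
- In (c), $[w]_1$ inside the logarithm becomes $[w]_1/[w]_\infty$. In particular the constant is $\lesssim[w]_1^{1/s'}$, which extends Osękowski's bound.

The ingredients are classical. Lemma 1 combines the weak type Carleson embedding with the Fefferman–Stein inequality [FS]. Taking the smaller of two level-set bounds is a standard device; see [CR] for a pigeonholed version. The proof of (b) follows the usual scheme of Hölder's inequality and Carleson embedding; compare [HP, LPRR].

We use without proof only Hölder's inequality, Lebesgue differentiation, and the dyadic maximal theorem. The last says that, for any locally finite measure, the associated dyadic maximal operator has weak $(1,1)$ norm at most $1$ and $L^\rho$ norm at most $\rho'$. The sharp reverse Hölder inequality is needed only for (a) with $s<\infty$, and is proved in Section 5.

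## 2. Set-up and the level-set lemma

**Reduction to one finite family.** As usual, it suffices to prove the estimates on test functions. Let $\Lambda=\sup_{\mathcal S}\Lambda_{\mathcal S}$, taken over finite $\eta$-sparse families lying in a single grid. From now on $\mathcal S$ denotes such a family.

We have $|\langle Tf,g\rangle|\le Nc_T\Lambda(f,g)$. The form $\Lambda$ is subadditive in each variable. It is bounded on $L^p\times L^{p'}$ for $r<p<s$, by sparseness and the maximal theorem. So the domination extends by density, and a choice of signs gives
$$\int|Tf|\,h\le Nc_T\Lambda(f,h),\qquad \int h\,|T^*g|\le Nc_T\Lambda(h,g)\quad(T\text{ linear})\tag{2}$$
for test functions $f,g$ and bounded $h\ge0$ of bounded support.

**The exceptional set.** If $\varphi\ge0$ and $\int\varphi=1$, put
$$\Omega(\varphi)=\bigcup\Big\{Q:\int_Q\varphi>2Nw(Q)\Big\}.$$
The weak $(1,1)$ inequality for the measure $w$, applied in each grid, gives $w(\Omega(\varphi))\le\frac12$.

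**Carleson sequences.** Call positive numbers $(m_Q)_{Q\in\mathcal S}$ *$A$-Carleson* if
$$\sum_{Q\in\mathcal S,\ Q\subseteq R}m_Q\le A\,m_R\qquad\text{for all }R\in\mathcal S.$$
We regard $m$ as a measure on $\mathcal S$. Thus $m\{x>a\}$ is the sum of $m_Q$ over the cubes with $x_Q>a$.

**Lemma 1.** *If $m$ is $A$-Carleson, $\varphi,u\ge0$ and $t>0$, then*
$$\sum_{Q\in\mathcal S:\ \int_Q\varphi>t\,m_Q}m_Q\,\inf_Qu\ \le\ \frac At\int\varphi u.$$

*Proof.* Fix $\lambda>0$ and keep only the cubes of the sum that have $\inf_Qu>\lambda$. The maximal ones $R$ are disjoint and lie in $\{u>\lambda\}$ up to null sets. Hence the cubes kept satisfy
$$\sum m_Q\le A\sum_Rm_R\le\frac At\int_{\{u>\lambda\}}\varphi.$$
Integrate over $\lambda\in(0,\infty)$. ∎

**Two examples.** By sparseness, $m_Q=|Q|$ is $\eta^{-1}$-Carleson.

The second example uses balls, because $[w]_\infty$ is defined with balls. Let $B_Q$ be the ball concentric with $Q$ of radius $\operatorname{diam}Q$. There is a constant $D\ge1$, depending only on $n$ and the doubling constant, with the following property.

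> **(G)** $Q\subseteq B_Q$, and $Q\subseteq R$ implies $B_Q\subseteq B_R$. The ball $B_Q$ lies in a cube of measure at most $D|Q|$. The parent of $Q$ has measure at most $D|Q|$.

For $w\in A_1$ this gives
$$w(Q)\le w(B_Q)\le D[w]_1|Q|\inf_Qw.\tag{3}$$
Put $H_R=\sup_{Q\subseteq R}\frac{w(B_Q)}{|Q|}1_Q$, with $Q$ in the grid of $R$. By (G), $H_R\le D\,M(w1_{B_R})$, so
$$\int_RH_R\le D[w]_\infty\,w(B_R).\tag{4}$$
For $Q\subseteq R$ in $\mathcal S$ we have $w(B_Q)\le\eta^{-1}\int_{E_Q}H_R$. Summing over $Q$ shows that
$$m_Q=w(B_Q)\quad\text{is }\ \eta^{-1}D[w]_\infty\text{-Carleson.}\tag{5}$$

## 3. Proof of (a)

It suffices to bound $t\,w(E)^{1/r}/\|f\|_{L^r(w)}$, where $E\subseteq\{|Tf|>t\}$ is a bounded set of positive measure on which $w$ is bounded. Rescale $w$ and $(f,t)$ so that $w(E)=1$ and $\int|f|^rw=1$.

Put $E'=E\setminus\Omega(|f|^rw)$. Then $w(E')\ge\frac12$, and (2) gives $t\lesssim\Lambda(f,w1_{E'})$. So we must bound $\Lambda_{\mathcal S}(f,w1_{E'})$, and we may assume that every cube of $\mathcal S$ meets $E'$.

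### The main estimate

Suppose that $m$ is $A$-Carleson, that $1/r'<\theta\le1$, and that for $Q\in\mathcal S$
$$w(Q)\le m_Q\le K|Q|\inf_Qw,\qquad |Q|\langle w1_E\rangle_{s',Q}\le w(E\cap Q)^\theta m_Q^{1-\theta}.\tag{6}$$
We choose $m$ and $\theta$ below; for $s=\infty$ they are simply $m_Q=w(B_Q)$ and $\theta=1$. Set
$$x_Q=\langle f\rangle_{r,Q},\qquad y_Q=\big(w(E\cap Q)/m_Q\big)^\theta\le1.$$
Since $Q$ meets $E'$, we have $x_Q^r|Q|\inf_Qw\le\int_Q|f|^rw\le2Nw(Q)$. Hence $x_Q^r\le2NK$.

Apply Lemma 1 twice: to the sequence $|Q|$ with $\varphi=|f|^r$, $u=w$, and to the sequence $m_Q$ with $\varphi=w1_E$, $u=1$. This gives
$$m\{x>a\}\le K\sum_{x_Q>a}|Q|\inf_Qw\le\frac{K}{\eta\,a^{r}},\qquad m\{y>b\}\le\frac{A}{b^{1/\theta}}.\tag{7}$$
Therefore
$$\begin{aligned}\Lambda_{\mathcal S}(f,w1_{E'})&\le\sum_{Q\in\mathcal S}x_Qy_Qm_Q=\int_0^\infty\!\!\int_0^\infty m\{x>a,\ y>b\}\,da\,db\\&\le\frac1\eta\int_0^1\!\!\int_0^{(2NK)^{1/r}}\min\Big(\frac K{a^r},\frac A{b^{1/\theta}}\Big)\,da\,db.\end{aligned}\tag{8}$$

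For $L\ge1$, splitting at $a=(K/L)^{1/r}$ shows that
$$\begin{aligned}\int_0^{2NK}\min(K/a,L)\,da&=K\big(1+\log(2NL)\big),\\ \int_0^\infty\min(K/a^r,L)\,da&=r'K^{1/r}L^{1/r'}\qquad(r>1).\end{aligned}\tag{9}$$
Take $L=Ab^{-1/\theta}$ and integrate in $b$:
$$\eta\,\Lambda_{\mathcal S}(f,w1_{E'})\le\begin{cases}K\big(1+\log(2NA)+1/\theta\big),&r=1,\\[4pt] r'K^{1/r}A^{1/r'}\dfrac{\theta}{\theta-1/r'},&r>1.\end{cases}\tag{10}$$

### The case $s=\infty$

Take $m_Q=w(B_Q)$ and $\theta=1$. The second condition in (6) is then an identity. By (3) and (5) we may take $K=D[w]_1$ and $A=\eta^{-1}D[w]_\infty$. Now (10) gives the first two bounds of (a).

### The case $s<\infty$

Let $\sigma=(s/r)'$, so that $v=w^\sigma\in A_1$ by (1). Take
$$\delta=\frac1{2D^2[v]_\infty},\qquad\tau=\sigma(1+\delta),\qquad m_Q=|Q|\langle w\rangle_{\tau,Q},\qquad\theta=1-\frac{\tau'}s.$$
We check the three parameters in turn.

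*The exponent $\theta$.* Since $\sigma'=s/r$ and $\tau\le2\sigma$,
$$\theta-\frac1{r'}=\frac{\sigma'-\tau'}s=\frac{\sigma\delta}{s(\sigma-1)(\tau-1)}\gtrsim\frac1{[v]_\infty}.$$
Also $1/s'=\theta+(1-\theta)/\tau$, so the second condition in (6) follows from Hölder's inequality.

*The constant $K$.* The reverse Hölder inequality (Lemma 3 below) and (3) give
$$\langle w\rangle_{1,Q}\le\langle w\rangle_{\tau,Q}=\langle v\rangle_{1+\delta,Q}^{1/\sigma}\le(2D[v]_1)^{1/\sigma}\inf_Qw.$$
So the first condition in (6) holds with $K=(2D[v]_1)^{1/\sigma}$.

*The constant $A$.* Apply Lemma 1 to the sequence $|Q|$ with $\varphi=w^\tau1_R$ and $u=1$, and use sparseness and (9). With all sums over $\mathcal S$,
$$\sum_{Q\subseteq R}m_Q=\int_0^\infty\sum_{\substack{Q\subseteq R\\ \langle w\rangle_{\tau,Q}>a}}|Q|\,da\le\frac{|R|}\eta\int_0^\infty\min\Big(\frac{\langle w\rangle_{\tau,R}^\tau}{a^\tau},1\Big)da=\frac{\tau'}\eta\,m_R.$$
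As $\tau'\le s/r$, we may take $A=s/(r\eta)$.

For every $r\ge1$, the right side of (10) is now $\lesssim K^{1/r}[v]_\infty\lesssim[v]_1^{1/r-1/s}[v]_\infty$. This proves (a). ∎

## 4. Proofs of (b) and (c)

Integrating Lemma 1 gives the Carleson embedding theorem in the form we need.

**Lemma 2.** *Let $m$ be $A$-Carleson, and let $v$ be a weight with $v(Q)\le m_Q$ on $\mathcal S$. Let $\rho>1$ and let $\varphi\ge0$ be locally integrable. Put $z_Q=m_Q^{-1}\int_Q\varphi$ and $Z=\max_{Q\in\mathcal S}z_Q1_Q$. Then*
$$\sum_{Q\in\mathcal S}z_Q^\rho m_Q\le A\rho'\int\varphi Z^{\rho-1}\le A(\rho')^\rho\int\varphi^\rho v^{1-\rho}.$$

*Proof.* Lemma 1 with $u=1_{\{Z>t\}}$ gives $m\{z>t\}\le At^{-1}\int_{\{Z>t\}}\varphi$. Multiply by $\rho t^{\rho-1}$ and integrate to get the first inequality.

The function $Z$ is at most the dyadic maximal function of $\varphi/v$ with respect to $v$. So $\|Z\|_{L^\rho(v)}\le\rho'\|\varphi/v\|_{L^\rho(v)}$, and Hölder's inequality gives the second. ∎

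**A common estimate.** Let $r<p<s$ and $v\in A_1$. Put
$$\varepsilon=\frac1p-\frac1s=\frac1{s'}-\frac1{p'},\qquad\rho=\frac{p'}{s'}=1+p'\varepsilon,\qquad m_Q=v(B_Q),\qquad z_Q=\frac1{m_Q}\int_Q|g|^{s'}.$$
By (3),
$$\begin{aligned}\langle f\rangle_{r,Q}\langle g\rangle_{s',Q}|Q|&=\Big(\frac{m_Q}{|Q|}\Big)^{\varepsilon}\langle f\rangle_{r,Q}|Q|^{1/p}\cdot z_Q^{1/s'}m_Q^{1/p'}\\&\le(D[v]_1)^\varepsilon\langle fv^\varepsilon\rangle_{r,Q}|Q|^{1/p}\cdot z_Q^{1/s'}m_Q^{1/p'}.\end{aligned}$$
Sum over $\mathcal S$ using Hölder's inequality. Bound $\sum\langle fv^\varepsilon\rangle_{r,Q}^p|Q|$ by Lemma 2, applied to the sequence $|Q|$, the weight $1$ and the exponent $p/r$. The result is
$$\Lambda_{\mathcal S}(f,g)\le\eta^{-1/p}\big[(p/r)'\big]^{1/r}(D[v]_1)^\varepsilon\,\|fv^\varepsilon\|_p\Big(\sum_{Q\in\mathcal S}z_Q^\rho m_Q\Big)^{1/p'}.\tag{11}$$

**Proof of (b).** Take $v=w^{(s/p)'}$, so that $v^\varepsilon=w^{1/p}$ and $v^{1-\rho}=w^{1-p'}$. Then $\|fv^\varepsilon\|_p=\|f\|_{L^p(w)}$. By (5) and Lemma 2, the last factor in (11) is at most
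$$(\eta^{-1}D[v]_\infty)^{1/p'}(\rho')^{1/s'}\|g\|_{L^{p'}(w^{1-p'})}.$$
Now (2) and duality give (b). The powers of $\eta^{-1}$ and $D$ multiply to at most $D/\eta$, so the implied constant does not depend on the exponents. ∎

**Proof of (c).** As in Section 3, let $E\subseteq\{w^{-1/s'}|T^*g|>t\}$ be a bounded set on which $w$ is bounded, and normalize so that $w(E)=\|g\|_{s'}=1$. We must bound $t$.

Put $E'=E\setminus\Omega(|g|^{s'})$ and $f=w^{1/s}1_{E'}$. Then $t/2\le\int f|T^*g|\lesssim\Lambda(f,g)$, and only cubes meeting $E'$ contribute.

Use (11) with $v=w$. We have $\|fw^\varepsilon\|_p=w(E')^{1/p}\le1$. On the contributing cubes, $z_Q\le2N$. Also $\rho'=1/(s'\varepsilon)\le1/\varepsilon$. So (5) and the first inequality of Lemma 2 bound the last factor of (11) by $(2N)^\varepsilon(\eta^{-1}D[w]_\infty/\varepsilon)^{1/p'}$. Since $1/p'=1/s'-\varepsilon$ and $\varepsilon^\varepsilon\le1$,
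$$t\lesssim\big[(p/r)'\big]^{1/r}\Big(\frac{[w]_1}{[w]_\infty}\Big)^{\varepsilon}\Big(\frac{[w]_\infty}\varepsilon\Big)^{1/s'}.$$
Choose $p$ so that
$$\varepsilon=\frac{1/r-1/s}{2\log(e+[w]_1/[w]_\infty)}.$$
Then $r<p<s$, $(p/r)'\le2(s/r)'$, and the middle factor is at most $e$. This proves (c). ∎

## 5. The reverse Hölder inequality

This inequality and the idea of its proof are due to Hytönen, Pérez and Rela [HPR]; see also [HP]. Because the balls $B_Q$ are nested, the dyadic argument applies directly.

**Lemma 3.** *If $v\in A_1$ and $\delta=1/(2D^2[v]_\infty)$, then $\langle v\rangle_{1+\delta,Q}\le2\,v(B_Q)/|Q|$ for every cube $Q$.*

*Proof.* Normalize so that $v(B_Q)=|Q|$. Form the functions $H_R$ of Section 2 from $v$, and put $H=H_Q$. Then $H\ge\max(1,v)$ a.e. on $Q$, by Lebesgue differentiation. Let $U=v+2D\delta H$. Since $2D\delta=1/(D[v]_\infty)$, (4) gives $U(Q)\le2|Q|$.

For $t\ge1$, the set $\{H>t\}$ is the disjoint union of the maximal dyadic subcubes $R\subsetneq Q$ with $v(B_R)>t|R|$. By maximality, $H=H_R$ on $R$, and comparison with the parent gives $v(B_R)\le Dt|R|$. So (4) yields $U(R)\le2v(B_R)\le2Dt|R|$. Summing over $R$,
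$$U(\{H>t\})\le2Dt\,|\{H>t\}|.$$
For $h=\min(H,L)$ with $L>1$, it follows that
$$\int_Qh^\delta U=U(Q)+\delta\int_1^Lt^{\delta-1}U(\{H>t\})\,dt\le2|Q|+2D\delta\int_Qh^{1+\delta}.$$
Since $U\ge v+2D\delta h$ and the last integral is finite, we get $\int_Qh^\delta v\le2|Q|$. Letting $L\to\infty$ gives $\int_Qv^{1+\delta}\le2|Q|$. ∎

## 6. Spaces of homogeneous type

The proofs use only (G), Lebesgue differentiation, and the fact that there are finitely many grids.

In a space of homogeneous type, Hytönen and Kairema [HK, Theorems 2.2 and 4.1] construct finitely many dyadic systems with three properties:

- Each cube $Q$ lies between two concentric balls of comparable radii, determined by its generation.
- The outer balls $B_Q$ increase from child to parent.
- Every ball lies in a cube whose diameter is at most a fixed multiple of the ball's radius.

With doubling, these give (G), where inclusion of cubes is read as the order of the dyadic tree. So the theorem holds, with the same proof, in every such space in which Lebesgue differentiation holds. This contains the extension in [FN, §4], and does not need the diameter conditions (I) and (II) imposed there.
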